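\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wl}{W^{1,p}_{\loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasilinear equations under a one-sided form bound]
{Quasilinear Riccati and Schr\"odinger equations under a one-sided form bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be open and $1<p<\infty$. We prove that the equation $-\Delta_p v=(p-1)|\nabla v|^p+\sigma$ has a solution $v\in\Wl(\Omega)$ if and only if $\sigma\in L^1_{\loc}+W^{-1,p'}_{\loc}$ and
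$$\langle\sigma,|h|^p\rangle\le\lambda\int_\Omega|\nabla h|^p\,dx\quad\text{for all }h\in C_0^\infty(\Omega),$$
with $\lambda=1$. This closes the gap between the two halves of a theorem of Jaye, Maz'ya and Verbitsky, and removes their lower form bound on $\sigma$.

We also study positive solutions of $-\Delta_pu=\sigma u^{p-1}$ when $\lambda<1$. For this equation, and the same class of potentials, the lower form bound can be omitted if and only if $n<2p+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, let $\Omega\subset\R^n$ be open, and let $\sigma$ be a real distribution in $\Omega$. We consider the equation of Schr\"odinger type
\begin{equation}\label{schro}
-\dv(|\nabla u|^{p-2}\nabla u)=\sigma u^{p-1}\quad\text{in }\Omega,
\end{equation}
and the Riccati equation which $v=\log u$ formally satisfies,
\begin{equation}\label{ric}
-\dv(|\nabla v|^{p-2}\nabla v)=(p-1)|\nabla v|^p+\sigma\quad\text{in }\Omega.
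\end{equation}
Their solvability is tied to the upper and lower form bounds
\begin{align}
\langle\sigma,|h|^p\rangle&\le\lambda\int_\Omega|\nabla h|^p\,dx\quad\text{for all }h\in C_0^\infty(\Omega),\label{upper}\\
-\langle\sigma,|h|^p\rangle&\le\Lambda\int_\Omega|\nabla h|^p\,dx\quad\text{for all }h\in C_0^\infty(\Omega).\label{lower}
\end{align}

Put $p^\#=(p-1)^{2-p}$ for $p\ge2$, and $p^\#=1$ for $p\le2$. Jaye, Maz'ya and Verbitsky \cite[Theorem 1.2]{JMV} solved both equations when $\sigma\in W^{-1,p'}_{\loc}(\Omega)$ satisfies \eqref{upper} with $\lambda<p^\#$ and also satisfies \eqref{lower}. In the other direction, they showed that a solution of \eqref{ric} yields \eqref{upper} with $\lambda=1$. This leaves two questions: what happens for $p^\#\le\lambda\le1$, and whether \eqref{lower} is needed for existence. We address both.

The closest related results are the following. For $p=2$, the map $v\mapsto\sigma$ defined by \eqref{ric} is, up to sign, the Miura map. Its range on the line was shown by Kappeler, Perry, Shubin and Topalov \cite{KPST} to consist of the $\sigma\in H^{-1}_{\loc}(\R)$ obeying \eqref{upper} with $\lambda=1$. Nachman, Perry and Tataru \cite{NPT} recently proved a global counterpart in $\R^2$, for $\sigma\in\dot H^{-1}+L^1$ and $v\in\dot H^1$. For $p=2$ and general $n$, Theorem 1.3 of \cite{JMV2} characterizes the case $\lambda=1$ by a differential \emph{inequality} for a vector field. Theorem 1.2 of that paper, where $\lambda<1$, dispenses with \eqref{lower} if $n\le2$ and replaces it by a Morrey condition if $n\ge3$.

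For general $p$, Adimurthi and Phuc \cite{AP} solved the Dirichlet problem for \eqref{ric} in bounded domains, with measurable coefficients and all $\lambda<1$. Their form bound is imposed on the absolute values of $F$ and $f$ in a decomposition $\sigma=\dv F+f$, so it is two-sided. The Allegretto--Piepenbrink theorems of \cite{PT,PP,HPR} reach $\lambda=1$, for potentials in $L^\infty_{\loc}$ or in local Morrey spaces for which Harnack's inequality holds.

Let $\X(\Omega)=L^1_{\loc}(\Omega)+W^{-1,p'}_{\loc}(\Omega)$ be the space of distributions
$$\sigma=f-\dv T,\qquad f\in L^1_{\loc}(\Omega),\quad T\in L^{p'}_{\loc}(\Omega)^n .$$
Such a $\sigma$ acts on bounded $W^{1,p}$ functions of compact support by $\langle\sigma,\varphi\rangle=\int(f\varphi+T\cdot\nabla\varphi)\,dx$. In particular, \eqref{upper} and \eqref{lower} make sense for it.

\begin{defn}[Weak solutions]\label{def}
(i) A weak solution of \eqref{ric} is a function $v\in\Wl(\Omega)$ which satisfies it in $\mathcal D'(\Omega)$.

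(ii) Let $\sigma\in\X(\Omega)$. A function $0\le u\in\Wl(\Omega)$ is a weak solution of \eqref{schro} if $\min(u,t)^{p-1}\in\Wl(\Omega)$ for every $t>0$, and
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\lim_{t\to\infty}\langle\sigma,\min(u,t)^{p-1}\varphi\rangle\quad\text{for all }\varphi\in C_0^\infty(\Omega).$$
We call it positive if $\log u\in\Wl(\Omega)$.
\end{defn}

If $\sigma\in W^{-1,p'}_{\loc}$ and $u^{p-1}\in\Wl$, the limit equals $\langle\sigma,u^{p-1}\varphi\rangle$, and we recover the definition in \cite{JMV}. Here is our main theorem.

\begin{thm}\label{intro}
{\rm(i)} Equation \eqref{ric} has a weak solution if and only if $\sigma\in\X(\Omega)$ and \eqref{upper} holds with $\lambda=1$.

{\rm(ii)} Let $v$ be any weak solution of \eqref{ric}. Then \eqref{lower} holds for some $\Lambda$ if and only if, for some $C_0$,
\begin{equation}\label{mult}
\int_\Omega|\nabla v|^p|h|^p\,dx\le C_0\int_\Omega|\nabla h|^p\,dx\quad\text{for all }h\in C_0^\infty(\Omega).
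\end{equation}

{\rm(iii)} Let $\sigma\in\X(\Omega)$ satisfy \eqref{upper} with $0<\lambda<1$. Assume either that $n<2p+1$, or that \eqref{lower} holds. Then \eqref{schro} has a positive weak solution $u$, and $\log u$ solves \eqref{ric}. If $\lambda<p^\#$, then also $u^{p-1}\in\Wl(\Omega)$.
\end{thm}

\begin{rem}
Part (ii) is the test function computation from \cite{JMV}. We include it to show that Theorem \ref{intro} contains \cite[Theorem 1.2]{JMV}. The sharpness of $p^\#$ noted in \cite[Remark 1.3]{JMV} concerns the property $u^{p-1}\in\Wl$. The Hardy potential discussed there also shows that (iii) cannot be extended to $\lambda=1$.
\end{rem}

The main work is in part (i). Approximating $\sigma$ yields a priori only a supersolution of \eqref{ric}, because part of $|\nabla v|^p$ may be lost in the limit. We therefore consider the set of all supersolutions, which is compact in $L^1_{\loc}$ modulo constants. When $p\le n$, we show that a supersolution which is not a solution is a weak, but not strong, limit of other supersolutions. These are made by raising many thin spikes, in the spirit of Cioranescu and Murat \cite{CM}. Baire's theorem provides supersolutions at which this is impossible. This use of points of continuity is borrowed from the theory of differential inclusions; see \cite{DS}.

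\subsection{The role of the dimension}
The restriction $n<2p+1$ in part (iii) is sharp.

\begin{thm}\label{counter}
Let $n\ge2p+1$, and let $\Omega$ be the unit ball. There is $0\le V\in L^1_{\loc}(\Omega)$ such that, for $\sigma=-V$, the only nonnegative weak solution of \eqref{schro} is $u=0$. If $n>1+(2p-1)p'$, then also $V\in W^{-1,p'}_{\loc}(\Omega)$.
\end{thm}

This $\sigma$ satisfies \eqref{upper} for every $\lambda>0$, so \eqref{ric} is solvable. Hence Theorem \ref{intro}(i) cannot be obtained by taking logarithms of solutions of \eqref{schro}. For $p=2$, the lower bound can be omitted in (iii) exactly when $n\le4$. We do not determine the critical dimension within the smaller class $W^{-1,p'}_{\loc}$.

\subsection{The plan of the paper}
Section \ref{general} states the theorem for general operators, and Section \ref{prelim} collects three lemmas. The main result is proved in Section \ref{proof}, except for the assertion about $u^{p-1}$. That follows from Section \ref{higher}, which also contains an endpoint integrability estimate. Theorem \ref{counter} is proved in Section \ref{example}.

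\section{The main result for the general operator}\label{general}

Let $\A:\Omega\times\R^n\to\R^n$ be measurable in $x$ and continuous in $\xi$, and write $H(x,\xi)=\A(x,\xi)\cdot\xi$. We usually omit $x$. We assume that there are $0<m\le M$ such that, for a.e.\ $x$,
\begin{align}
&H(\xi)\ge m|\xi|^p,\qquad|\A(\xi)|\le M|\xi|^{p-1},\label{ellip}\\
&\A(t\xi)=|t|^{p-2}t\,\A(\xi)\quad\text{for }t\ne0,\label{homog}\\
&(\A(\xi)-\A(\eta))\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta.\label{mono}
\end{align}
We say that $\A$ is of \emph{potential type} if $H(x,\cdot)\in C^1$ and $\nabla_\xi H=p\A$. In that case $H$ is strictly convex in $\xi$.

Set $\Ric(v)=-\dv\A(\nabla v)-(p-1)H(\nabla v)$. The two equations become
\begin{align}
-\dv\A(\nabla u)&=\sigma u^{p-1},\label{gschro}\\
\Ric(v)&=\sigma,\label{gric}
\end{align}
understood as in Definition \ref{def}. The form bounds, for $h\in C_0^\infty(\Omega)$, become
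\begin{align}
\langle\sigma,|h|^p\rangle&\le\lambda\int_\Omega H(\nabla h)\,dx,\label{gupper}\\
-\langle\sigma,|h|^p\rangle&\le\Lambda\int_\Omega H(\nabla h)\,dx.\label{glower}
\end{align}

\begin{thm}\label{main}
Let $\A$ satisfy \eqref{ellip}--\eqref{mono}.

{\rm(i)} If $\A$ is of potential type, then \eqref{gric} has a weak solution if and only if $\sigma\in\X(\Omega)$ and \eqref{gupper} holds with $\lambda=1$.

{\rm(ii)} A weak solution of \eqref{gric} satisfies \eqref{mult} for some $C_0$ if and only if \eqref{glower} holds for some $\Lambda$. Each constant is controlled by the other together with $p,m,M$.

{\rm(iii)} Let $\sigma\in\X(\Omega)$ satisfy \eqref{gupper} with $0<\lambda<1$. Assume either that $n<2p+1$, or that \eqref{glower} holds. Then \eqref{gschro} has a positive weak solution $u$, and $\log u$ solves \eqref{gric}. If $\lambda<p^\#$, then $u^{p-1}\in\Wl(\Omega)$.
\end{thm}

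\begin{rem}
Theorem 2.2 of \cite{JMV} assumes in addition that $\A$ is continuous in $x$ and strongly monotone, and that $H$ is convex. None of these is used in (iii). Some further assumption on $\A$ is needed in (i), since for nonsymmetric matrices solvability does not imply \eqref{gupper} with $\lambda=1$; see \cite{JMV2}.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Constants $C$ never depend on the index of a sequence. Integrals are with respect to Lebesgue measure unless another measure is shown. We often use that a sequence which is bounded in $L^r$, $1<r<\infty$, and converges in measure, converges weakly in $L^r$.

Let $\T$ be the space of bounded functions in $W^{1,p}(\Omega)$ with compact support. Mollification shows that the action of $\sigma\in\X(\Omega)$ on $\T$ does not depend on the decomposition of $\sigma$, and that it preserves order if $\sigma\ge0$. Suppose that $\varphi_j\in\T$ are uniformly bounded, are supported in one compact set, and converge weakly in $W^{1,p}$ to $\varphi$. If $f_j\to f$ in $L^1_{\loc}$ and $T_j\to T$ in $L^{p'}_{\loc}$, then by Rellich's theorem and dominated convergence
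\begin{equation}\label{cont}
\langle f_j-\dv T_j,\varphi_j\rangle\to\langle f-\dv T,\varphi\rangle .
\end{equation}

Let $\sigma\in\X(\Omega)$. We call $v\in\Wl(\Omega)$ a \emph{supersolution} if $\mu_v:=\Ric(v)-\sigma\ge0$. Then $\mu_v$ is a Radon measure which belongs to $\X(\Omega)$. Testing with $h^p$, where $0\le h\in\T$, and applying Young's inequality, we get
\begin{equation}\label{log}
\frac{(p-1)m}{2}\int|\nabla v|^ph^p+\langle\mu_v,h^p\rangle\le C\int|\nabla h|^p-\langle\sigma,h^p\rangle .
\end{equation}

\subsection{A substitute for convexity}

\begin{lem}\label{Hlem}
There is $C=C(p,M)$ such that
$$H(\xi+\zeta)\le H(\xi)+C|\xi|^{p-1/2}|\zeta|^{1/2}+C|\zeta|^p .$$
\end{lem}

\begin{proof}
By \eqref{ellip} we may assume $0<|\zeta|<|\xi|/4$. Put $\eta=\xi+\zeta$ and $t=1-(|\zeta|/|\xi|)^{1/2}$. Apply monotonicity to $\xi$ and $t\eta$, noting that $\xi-t\eta=(1-t)\xi-t\zeta=(1-t)\eta-\zeta$. This gives
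$$t^{p-1}H(\eta)\le H(\xi)+C|\xi|^{p-1}|\zeta|/(1-t).$$
Since $(1-t^{p-1})H(\eta)\le C(1-t)|\xi|^p$, the lemma follows.
\end{proof}

\subsection{Local existence}
We use Harnack's inequality in the following form \cite{Ser,Tru}. If $u\ge0$ is a $W^{1,p}$ solution of $-\dv\A(\nabla u)=au^{p-1}$ in a ball $B_{3R}$, and $|a|\le\Theta R^{-p}$, then $u$ is continuous and $\sup_{B_R}u\le C\inf_{B_R}u$, with $C=C(n,p,m,M,\Theta)$. The next lemma is \cite[Lemma 3.3]{JMV} under our hypotheses.

\begin{lem}\label{exist}
Let $U$ be a bounded domain, $a\in L^\infty(U)$ and $0\le\lambda<1$. Suppose that $\int a|h|^p\le\lambda\int H(\nabla h)$ for all $h\in C_0^\infty(U)$. Then $-\dv\A(\nabla u)=au^{p-1}$ has a continuous, strictly positive solution $u\in W^{1,p}(U)$.
\end{lem}

\begin{proof}
The operator $\phi\mapsto-\dv\A(\nabla\phi)-a|1+\phi|^{p-2}(1+\phi)$ on $W_0^{1,p}(U)$ is bounded. It is the sum of a continuous monotone operator and a completely continuous one, so it is pseudomonotone. It is coercive, because $\lambda<1$ and, for each $\eps>0$,
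$$\bigl||1+\phi|^{p-2}(1+\phi)\phi-|\phi|^p\bigr|\le\eps|\phi|^p+C_\eps .$$
Such an operator is surjective \cite[Chapter 2, Theorem 2.7]{Lio}. Let $\phi$ be a zero of it, and let $u=1+\phi$, so $u\not\equiv0$. Testing with $\min(u,0)$ shows that $u\ge0$. Harnack's inequality completes the proof.
\end{proof}

\subsection{Measures on small spheres}
The choice of radii below is a standard device in the homogenization of perforated domains; see \cite{CM,DM}.

\begin{lem}\label{holes}
Let $p\le n$, and let $\nu=h\mu$, where $0\le\mu\in\X(\Omega)$ and $0\le h\in C_0^\infty(\Omega)$. There are nonnegative measures $b_k\in W^{-1,p'}$ and Lipschitz functions $0\le\zeta_k\le1$, all supported in one compact subset of $\Omega$, with the following properties.

{\rm(a)} $\zeta_k=1$ on the support of $b_k$, $\zeta_k\to0$ weakly in $W^{1,p}$, and $\nabla\zeta_k\to0$ in measure.

{\rm(b)} If $\varphi_k$ are uniformly bounded and $\varphi_k\to\varphi$ strongly in $\Wl$, then $\langle b_k,\varphi_k\rangle\to\langle\nu,\varphi\rangle$.
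\end{lem}

\begin{proof}
Divide $\R^n$ into half-open cubes $Q$ of small side $r=r_k\to0$, and keep those with $\nu(Q)>0$. Let $B_Q$ be the ball inscribed in $Q$. As $p\le n$, the $p$-capacity relative to $B_Q$ of a smaller concentric ball takes every value in $(0,\infty)$. Choose such a ball $B_Q'$ of capacity $\nu(Q)$, and let $\zeta_k$ be the sum of the corresponding radial capacitary potentials. Write $m_Q\varphi$ and $m_Q'\varphi$ for the means of the traces of $\varphi$ on $\partial B_Q$ and $\partial B'_Q$, and define
$$\langle b_k,\varphi\rangle=\sum_Q\nu(Q)\,m_Q'\varphi .$$

The integral of $|\nabla\zeta_k|^{p-1}$ over each concentric sphere in $B_Q\setminus\overline{B'_Q}$ equals $\nu(Q)$. Hence
$$\int|\nabla\zeta_k|^p=\nu(\Omega),\qquad\int|\nabla\zeta_k|^{p-1}\le r\nu(\Omega).$$
Together with $\|\zeta_k\|_p\le Cr\|\nabla\zeta_k\|_p$, this proves (a). Integration in polar coordinates also gives
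$$\langle b_k,\varphi_k\rangle=\int|\nabla\zeta_k|^{p-2}\nabla\zeta_k\cdot\nabla\varphi_k+\sum_Q\nu(Q)\,m_Q\varphi_k .$$
The integral tends to zero by (a) and the strong convergence of $\nabla\varphi_k$.

Let $\varphi_k^*$ be the mollification of $\varphi_k$ at scale $r$. By \eqref{cont}, $\int\varphi_k^*\,d\nu\to\langle\nu,\varphi\rangle$. The Poincar\'e and trace inequalities give
$$\sup_Q|\varphi_k^*-m_Q\varphi_k|^p\le Cr^{p-n}\int_{3Q}|\nabla\varphi_k|^p .$$
Fix $\eps>0$. The left side exceeds $\eps^p$ for at most $C\eps^{-p}r^{p-n}$ cubes. Let $\psi_k$ be the maximum of standard cutoff functions equal to $1$ on these cubes and supported in their triples. Then $\int|\nabla\psi_k|^p\le C\eps^{-p}$ and $|\{\psi_k\ne0\}|\le C\eps^{-p}r^p$. Thus $\int\psi_k\,d\nu\to0$ by \eqref{cont}, and the exceptional cubes contribute nothing in the limit. Letting $\eps\to0$ gives (b).
\end{proof}

\section{Proof of the main result}\label{proof}

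Until Section \ref{conclusion}, we assume that $\sigma=f-\dv T\in\X(\Omega)$ satisfies \eqref{gupper} with $0<\lambda\le1$. For the existence statements we may work in each component, so we take $\Omega$ connected. Fix a ball $B_0\subset\subset\Omega$.

\subsection{Construction of an approximating sequence}
We use the approximation of \cite{JMV}, with a different normalization. Let $\Omega_j\subset\subset\Omega$ be domains which contain $B_0$ and increase to $\Omega$. Let $\theta_j$ be standard even mollifiers with radii tending to zero and less than $\frac12\operatorname{dist}(\Omega_j,\partial\Omega)$. On $\Omega_j$ put
$$\sigma_j=(1-1/j)\,\theta_j*\sigma,\qquad\A_j(\cdot,\xi)=\theta_j*\A(\cdot,\xi),\qquad H_j(\xi)=\A_j(\xi)\cdot\xi .$$
The $\A_j$ satisfy \eqref{ellip}--\eqref{mono}. For a.e.\ $x$, we have $\A_j(x,\cdot)\to\A(x,\cdot)$ locally uniformly. This is Lebesgue's differentiation theorem for the bounded map $x\mapsto\A(x,\cdot)$ into the separable space $C(S^{n-1};\R^n)$. Also $\sigma_j=f_j-\dv T_j$, where $f_j\to f$ in $L^1_{\loc}$ and $T_j\to T$ in $L^{p'}_{\loc}$.

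Averaging \eqref{gupper} over translates of $h$ gives
\begin{equation}\label{formj}
\int\sigma_j|h|^p\le(1-1/j)\lambda\int H_j(\nabla h),\qquad h\in W^{1,p}_0(\Omega_j).
\end{equation}
The bound \eqref{glower}, when assumed, passes to $\sigma_j$ and $H_j$ in the same way. Lemma \ref{exist} gives continuous positive solutions $u_j$ in $\Omega_j$. After multiplying $u_j$ by a constant, $v_j=\log u_j$ satisfies
\begin{equation}\label{ricj}
-\dv\A_j(\nabla v_j)=(p-1)H_j(\nabla v_j)+\sigma_j\ \text{ in }\Omega_j,\qquad\int_{B_0}v_j=0 .
\end{equation}

\subsection{Convergence in measure}
The next proof uses the truncation method of Boccardo and Murat \cite{BM}.

\begin{lem}\label{compact}
Let $(v_j)$ be the sequence \eqref{ricj}, or any sequence of supersolutions with $\int_{B_0}v_j$ bounded. Then $(v_j)$ is bounded in $\Wl(\Omega)$. Along a subsequence, $v_j\to v$ weakly in $\Wl$, and $v_j\to v$ and $\nabla v_j\to\nabla v$ a.e., where $v$ is a supersolution.
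\end{lem}

\begin{proof}
In both cases $-\dv\A_j(\nabla v_j)=(p-1)H_j(\nabla v_j)+\sigma_j+\mu_j$ with $\mu_j\ge0$; in the second case we set $\A_j=\A$ and $\sigma_j=\sigma$. By \eqref{log} and Poincar\'e's inequality, $v_j$ is bounded in $\Wl$, and $\mu_j$ has locally bounded mass. Pass to a subsequence converging to some $v$, weakly in $\Wl$ and a.e. Put
$$d_j=(\A_j(\nabla v_j)-\A_j(\nabla v))\cdot(\nabla v_j-\nabla v)\ge0 .$$
Let $0\le h\in C_0^\infty(\Omega)$, and test with $h\max(-\eps,\min(v_j-v,\eps))$. The terms containing $H_j(\nabla v_j)$, $f_j$ and $\mu_j$ are at most $C\eps$. The truncation tends to zero weakly in $\Wl$, while $T_j$ and $\A_j(\nabla v)$ converge strongly in $L^{p'}_{\loc}$. Therefore
$$\limsup_{j\to\infty}\int_{\{|v_j-v|<\eps\}}h\,d_j\le C\eps .$$
So $d_j\to0$ locally in measure, and a.e.\ along a subsequence. At almost every point, \eqref{ellip} then shows that $\nabla v_j$ is bounded, and \eqref{mono} shows that its only limit point is $\nabla v$. Consequently $\A_j(\nabla v_j)\to\A(\nabla v)$ weakly in $L^{p'}_{\loc}$, and Fatou's lemma gives $\Ric(v)\ge\sigma$.
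\end{proof}

In particular, supersolutions exist. We pass to this subsequence in \eqref{ricj}, call its limit $v$, and put $u=e^v$.

\subsection{Caccioppoli estimates}
Suppose that $\lambda<1$. The concave function
$$P(\kappa)=p\kappa-(p-1)-\lambda\kappa^p$$
has $P(1)=1-\lambda>0$. Let $\beta>1$ be its unique zero in $(1,\infty)$.

Let $\kappa:\R\to[1,\beta]$ be piecewise constant, and let $\omega>0$ be a locally Lipschitz solution of $\omega'=\kappa\omega$. Let $h\ge0$ be Lipschitz with compact support in $\Omega_j$. Test \eqref{ricj} with $(\omega(v_j)h)^p$, apply \eqref{formj} to $\omega(v_j)h$, and use Lemma \ref{Hlem} with $\xi=\kappa h\nabla v_j$ and $\zeta=\nabla h$. With $\kappa$ and $\omega$ evaluated at $v_j$, the result is
\begin{equation}\label{master}
\int P(\kappa)\,\omega^ph^pH_j(\nabla v_j)\le C\int\omega^p\Bigl[(h|\nabla v_j|)^{p-\frac12}|\nabla h|^{\frac12}+|\nabla h|^p\Bigr].
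\end{equation}
For constant $\kappa\in[1,\beta)$, Young's inequality turns this into
\begin{equation}\label{cacc}
\int|\nabla u_j^\kappa|^ph^p\le C(\kappa,\lambda)\int u_j^{\kappa p}|\nabla h|^p .
\end{equation}

\subsection{A uniform gradient estimate}
The following argument replaces the doubling argument of \cite{JMV}. It combines radial cutoffs adapted to good spheres, as in Bella and Sch\"affner \cite{BS}, with an iteration of the kind used by Domar \cite{Dom} for subharmonic functions.

\begin{prop}\label{uniform}
The sequence $(u_j)$ is bounded in $\Wl(\Omega)$ under the hypotheses of Theorem \ref{main}{\rm(iii)}. It is also bounded if $p>n$ and $\lambda\le1$.
\end{prop}

\begin{proof}
If $p>n$, then $v_j$ is locally uniformly bounded by Morrey's inequality, and the claim is clear. So let $p\le n$ and $\lambda<1$. Fix a ball $B_{2R}\subset\subset\Omega$, and write $S_s=\partial B_s$ for the concentric spheres.

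There are $q>n-1$ and, for large $j$, sets $I_j\subset(R,2R)$ with
\begin{equation}\label{good}
|I_j|\ge R/2,\qquad\int_{S_s}|v_j|^q\,dS\le C\quad\text{for }s\in I_j .
\end{equation}
Indeed, if $n<2p+1$, then $W^{1,p}(S_s)\subset L^q(S_s)$ for some $q>n-1$, and we apply Fubini's theorem and Chebyshev's inequality. If instead \eqref{glower} holds, then \eqref{log} gives $\int_{B(x,r)}|\nabla v_j|^p\le Cr^{n-p}$ whenever $B(x,2r)\subset\Omega_j$. By the Poincar\'e and John--Nirenberg inequalities, $v_j$ is bounded in $L^q_{\loc}$ for every finite $q$, and \eqref{good} follows again.

Put $\gamma=q/(n-1)>1$. For $s\in I_j$ and large $y$, the set $S_s\cap\{v_j>y\}$ has area at most $Cy^{-q}$, which is less than half that of $S_s$. The Sobolev and H\"older inequalities on $S_s$, applied to $(u_j-e^y)_+$, give for a.e.\ $s\in I_j$
$$\int_{S_s}u_j^p\,dS\le Ce^{py}+Cy^{-\gamma p}\int_{S_s}|\nabla u_j|^p\,dS .$$
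Let $E(r)=\int_{B_r}|\nabla u_j|^p$. Suppose that $R\le r<r'\le2R$ and $d=|I_j\cap(r,r')|>0$. Using $\kappa=1$ and $h(x)=d^{-1}|I_j\cap(r,r')\cap(|x|,\infty)|$ in \eqref{cacc}, with the origin at the center of the ball, we obtain
$$E(r)\le C_1d^{-p}\bigl(e^{py}+y^{-\gamma p}E(r')\bigr).$$

Set $\delta_i=e^2C_1^{1/p}i^{-\gamma}$. Since $\gamma>1$, there is a large $i_0$, independent of $j$, with $\sum_{i\ge i_0}\delta_i\le R/2$. Choose radii $R=r_{i_0}<r_{i_0+1}<\dots<2R$ with $|I_j\cap(r_i,r_{i+1})|=\delta_i$. Taking $y=i$ gives
$$E(r_i)\le i^{\gamma p}e^{pi}+e^{-2p}E(r_{i+1}).$$
As $E(2R)<\infty$, iteration yields $E(R)\le\sum_{i\ge i_0}e^{-2p(i-i_0)}i^{\gamma p}e^{pi}$, which is finite and independent of $j$. Finally, $v_j\le C$ on at least half of $B_R$, so Poincar\'e's inequality bounds $u_j$ in $L^p(B_R)$.
\end{proof}

\subsection{Convergence to a solution}

\begin{lem}\label{limit}
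If $(u_j)$ is bounded in $\Wl(\Omega)$, then $v$ solves \eqref{gric}, and $u$ is a positive weak solution of \eqref{gschro}.
\end{lem}

\begin{proof}
Clearly $u\in\Wl$. The function $g_t(s)=\min(e^s,t)^{p-1}$ is bounded and Lipschitz. Let $0\le h\in C_0^\infty(\Omega)$. Testing \eqref{ricj} with $hg_t(v_j)$ gives
$$\int g_t(v_j)\A_j(\nabla v_j)\cdot\nabla h-\langle\sigma_j,hg_t(v_j)\rangle=(p-1)t^{p-1}\int_{\{u_j>t\}}hH_j(\nabla v_j).$$
The right side lies between $0$ and $C/t$, since $|\nabla v_j|\le|\nabla u_j|/t$ on $\{u_j>t\}$. By Lemma \ref{compact} and \eqref{cont},
\begin{equation}\label{trunc}
0\le\int g_t(v)\A(\nabla v)\cdot\nabla h-\langle\sigma,hg_t(v)\rangle\le C/t .
\end{equation}
As $t\to\infty$, the integral tends to $\int\A(\nabla u)\cdot\nabla h$ by dominated convergence. Thus $u$ solves \eqref{gschro}.

The same computation for $v$ shows that $\langle\mu_v,hg_t(v)\rangle$ is at most the middle term of \eqref{trunc}. It is also nonnegative and nondecreasing in $t$, so it vanishes for all $t>0$. Since $t^{1-p}g_t(v)\to1$ boundedly and in $\Wl$ as $t\to0$, we get $\langle\mu_v,h\rangle=0$.
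\end{proof}

Proposition \ref{uniform} and Lemma \ref{limit} prove the existence assertion in Theorem \ref{main}(iii). They also prove sufficiency in part (i) when $p>n$.

\subsection{Perturbation of a supersolution}
The next proposition is the key to the remaining case.

\begin{prop}\label{perturb}
Let $p\le n$, and let $\A$ be of potential type. Let $w$ be a supersolution with $\mu_w\ne0$. Then there are supersolutions $w_k$, with $w\le w_k\le w+1$, which converge to $w$ in $L^1_{\loc}$ but not in $\Wl$.
\end{prop}

\begin{proof}
Write $\mu=\mu_w$. Take $\eta\in C_0^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $L=1,2,\dots$ put $\chi_L=\eta(w/L)$, so that $\chi_L\to1$ in $\Wl$. We can therefore fix $0\le h\in C_0^\infty(\Omega)$ and $L_0$ such that $\nu=h\mu$ and $\chi=\chi_{L_0}$ satisfy
\begin{equation}\label{choice}
\langle\nu,\chi\rangle>0,\qquad2h\chi\le e^{pw}.
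\end{equation}
The second condition is arranged by multiplying $h$ by a small constant.

Let $b_k$ and $\zeta_k$ be given by Lemma \ref{holes}. Put $\psi=h_0\chi_{2L_0}$, where $h_0\in C_0^\infty(\Omega)$, $0\le h_0\le1$, and $h_0=1$ near the supports of $h$ and of all the $b_k$. Then $\chi\psi=\chi$ near these supports. The set $E=\{\psi\ne0\}$ is relatively compact, and $w$ is bounded on it.

\smallskip
\emph{Step 1: a minimization problem.} Define
$$F(\zeta)=H(\nabla w+\zeta)-H(\nabla w)-p\A(\nabla w)\cdot\zeta .$$
This function is convex in $\zeta$, vanishes at $0$, and is positive elsewhere. Moreover
\begin{equation}\label{F}
\begin{gathered}
F(\zeta)\ge c|\zeta|^p-C|\nabla w|^p,\\
|F(\zeta+\xi)-F(\zeta)|\le C(|\zeta|+|\xi|+|\nabla w|)^{p-1}|\xi| .
\end{gathered}
\end{equation}
Let $Z$ be the set of measurable $z$ with $0\le z\le1$ and $\chi_Lz\in\Wl$ for all $L$. For $z\in Z$, define $\nabla z=\nabla(\chi_Lz)$ on $\{|w|<L\}$; these definitions are consistent. Put
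$$D(z)=\int_\Omega e^{p(w+z)}F(\nabla z)\in[0,\infty],\qquad J_k(z)=D(z)+\langle2\nu-b_k,\chi z\rangle .$$
The integrand of $D$ is the remainder in Picone's identity; cf.\ \cite{PT}.

The second term of $J_k$ is bounded on $Z$, and $J_k(0)=0$. By \eqref{F}, each $\chi_Lz$ stays bounded in $\Wl$ along a minimizing sequence. A subsequence therefore converges a.e., with each $\chi_Lz$ converging weakly in $\Wl$. On every set $U\cap\{|w|<L\}$ with $U\subset\subset\Omega$, the integral in $D$ is lower semicontinuous, by Egorov's theorem and convexity. Hence so is $D$. The second term of $J_k$ converges by \eqref{cont}. Thus $J_k$ has a minimizer $z_k\in Z$. Put $w_k=w+z_k$.

\smallskip
\emph{Step 2: $w_k$ is a supersolution.} Let $0\le\Phi\in\T$ vanish on $\{|w|\ge L\}$ for some $L$. Then $\phi=e^{-pw_k}\Phi$ has the same properties. For $s>0$, compare $z_k$ with $\min(z_k+s\phi,1)$. Truncation does not increase $D$, and $\nu,b_k\ge0$. Hence
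$$0\le D(z_k+s\phi)-D(z_k)+2s\langle\nu,\chi\phi\rangle .$$
By \eqref{choice}, $2\langle\nu,\chi\phi\rangle\le\langle\mu,\Phi\rangle$. Divide by $s$ and let $s\to0$, using \eqref{F} for dominated convergence. The derivative of $D$ is
\begin{multline*}
p\int e^{pw_k}\bigl[\phi F(\nabla z_k)+(\A(\nabla w_k)-\A(\nabla w))\cdot\nabla\phi\bigr]\\
=p\int\bigl[(\A(\nabla w_k)-\A(\nabla w))\cdot\nabla\Phi-(p-1)(H(\nabla w_k)-H(\nabla w))\Phi\bigr].
\end{multline*}
Since $\Ric(w)=\sigma+\mu$, it follows that
\begin{equation}\label{super}
\int\bigl[\A(\nabla w_k)\cdot\nabla\Phi-(p-1)H(\nabla w_k)\Phi\bigr]\ge\langle\sigma+(1-\tfrac1p)\mu,\Phi\rangle\ge\langle\sigma,\Phi\rangle .
\end{equation}
Let $0\le g\in C_0^\infty(\Omega)$. As in \eqref{log}, the choice $\Phi=(g\chi_L)^p$ bounds $\int|\nabla w_k|^p(g\chi_L)^p$ independently of $L$. So $\chi_Lz_k$ is bounded in $\Wl$ as $L\to\infty$, and $z_k\in\Wl$. Now take $\Phi=g\chi_L$ in \eqref{super} and let $L\to\infty$. This gives $\Ric(w_k)\ge\sigma$.

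\smallskip
\emph{Step 3: the weak limit is $w$.} By Lemma \ref{compact} we may assume that $z_k\to z$ weakly in $\Wl$, and that $z_k\to z$ and $\nabla z_k\to\nabla z$ a.e. Compare $z_k$ with
$$\tilde z_k=\psi\,(z_k-z)_+ .$$
Then $0\le\tilde z_k\le z_k$, and $\nabla\tilde z_k\to0$ a.e. Write $D(z_k)-D(\tilde z_k)=\int X_k$, where $X_k$ is the difference of the integrands. We have $X_k\to e^{p(w+z)}F(\nabla z)$ a.e., and $X_k\ge0$ outside $E$.

On $E$ we have $\nabla\tilde z_k=a_k\nabla z_k+\xi_k$, with $0\le a_k\le1$ and $|\xi_k|\le G:=|\nabla z|+|\nabla\psi|+|\nabla w|$. By convexity, $F(a_k\nabla z_k)\le F(\nabla z_k)$. Thus \eqref{F} gives
$$X_k\ge e^{pw_k}\bigl(F(\nabla z_k)-F(\nabla\tilde z_k)\bigr)\ge-C(|\nabla z_k|+G)^{p-1}G\quad\text{on }E.$$
The right side is uniformly integrable, by H\"older's inequality. Fatou's lemma therefore yields
$$\liminf_{k\to\infty}\,\bigl(D(z_k)-D(\tilde z_k)\bigr)\ge D(z).$$

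Near the supports of $\nu$ and $b_k$ we have $\chi(z_k-\tilde z_k)=\chi\min(z_k,z)\le\chi z$. By minimality,
$$0\ge J_k(z_k)-J_k(\tilde z_k)\ge D(z_k)-D(\tilde z_k)+2\langle\nu,\chi\min(z_k,z)\rangle-\langle b_k,\chi z\rangle .$$
Let $k\to\infty$, using \eqref{cont} and Lemma \ref{holes}(b). We get $D(z)+\langle\nu,\chi z\rangle\le0$. Both terms are nonnegative, so both vanish. Hence $z$ is constant, and then $z=0$ by \eqref{choice}.

\smallskip
\emph{Step 4: the convergence is not strong.} Let $0<s<1$. By \eqref{F},
$$D(s\psi\zeta_k)\le C\int_E\bigl(s^p|\nabla(\psi\zeta_k)|^p+s|\nabla w|^{p-1}|\nabla(\psi\zeta_k)|\bigr).$$
The second term tends to zero, because $|\nabla(\psi\zeta_k)|$ is bounded in $L^p$ and tends to zero in measure. Also $\langle\nu,\chi\psi\zeta_k\rangle\to0$ by \eqref{cont}, whereas $\langle b_k,\chi\psi\zeta_k\rangle=\langle b_k,\chi\rangle\to\langle\nu,\chi\rangle$. So, for small $s$,
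$$\limsup_{k\to\infty}J_k(z_k)\le\limsup_{k\to\infty}J_k(s\psi\zeta_k)\le Cs^p-s\langle\nu,\chi\rangle<0 .$$
As $J_k(z_k)\ge-\langle b_k,\chi z_k\rangle$, we have $\liminf\langle b_k,\chi z_k\rangle>0$. If $z_k\to0$ in $\Wl$, then also $\chi z_k\to0$ in $\Wl$, and this contradicts Lemma \ref{holes}(b).
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (i) and (ii)}\label{conclusion}

We first prove sufficiency in (i) for $p\le n$. Let $\mathcal S$ be the set of supersolutions $w$ with $\int_{B_0}w=0$, with the topology of $L^1_{\loc}$. By Lemma \ref{compact}, it is a nonempty compact metrizable space. Choose $0\le h_i\in C_0^\infty(\Omega)$ such that every compact subset of $\Omega$ lies in some $\{h_i=1\}$. The functionals
$$\mathcal E_i(w)=\int h_iH(\nabla w)$$
are finite on $\mathcal S$, and they are lower semicontinuous by Lemma \ref{compact} and Fatou's lemma. By Baire's theorem, their common points of continuity form a dense $G_\delta$ set. Let $w$ be such a point.

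Suppose that $w_k\to w$ in $\mathcal S$. By Lemma \ref{compact}, $\nabla w_k\to\nabla w$ locally in measure. Since $\mathcal E_i(w_k)\to\mathcal E_i(w)$, Scheff\'e's lemma gives $H(\nabla w_k)\to H(\nabla w)$ in $L^1_{\loc}$. By \eqref{ellip} and Vitali's theorem, $w_k\to w$ in $\Wl$.

If $\mu_w\ne0$, the sequence from Proposition \ref{perturb}, normalized by constants which tend to zero, contradicts this. Hence $\mu_w=0$, and $w$ solves \eqref{gric}.

For necessity, let $v$ solve \eqref{gric}. Then $\sigma=\Ric(v)\in\X(\Omega)$. Convexity of $H$ gives $p\A(\xi)\cdot\zeta-(p-1)H(\xi)\le H(\zeta)$. Since $H$ is even,
$$\langle\sigma,|h|^p\rangle=\int\bigl[p\A(|h|\nabla v)\cdot\nabla|h|-(p-1)H(|h|\nabla v)\bigr]\le\int H(\nabla h).$$

The equality in this display holds for every $\A$. With Young's inequality it gives
$$-\langle\sigma,|h|^p\rangle\le C\int|\nabla v|^p|h|^p+C\int|\nabla h|^p,$$
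so \eqref{mult} implies \eqref{glower}. The reverse implication follows from \eqref{log}. This proves (ii).\qed

\section{A remark on higher integrability}\label{higher}

Recall that $\beta>1$ is defined by $p\beta-(p-1)=\lambda\beta^p$. The range $\kappa<\beta$ below is that of \cite[Lemma 5.2]{JMV}, where the method of Br\'ezis and Kato \cite{BK} is used. We add an estimate at the endpoint.

\begin{thm}\label{high}
Under the hypotheses of Theorem \ref{main}{\rm(iii)}, the solution constructed above satisfies $u^\kappa\in\Wl(\Omega)$ for $0<\kappa<\beta$. Moreover, for each compact $K\subset\Omega$,
\begin{equation}\label{end}
\int_{K\cap\{u>t\}}|\nabla u|^p\le C_K\,t^{-p(\beta-1)}\quad\text{for all }t\ge1 .
\end{equation}
\end{thm}

\begin{proof}
Fix $\vartheta>1$ with $\Wl\subset L^{\vartheta p}_{\loc}$. Start from Proposition \ref{uniform}, and apply this embedding and \eqref{cacc} alternately, finitely many times. This bounds $u_j^\kappa$ in $\Wl$ for each $\kappa\in[1,\beta)$. For $\kappa<1$, use $|\nabla u^\kappa|\le|\nabla u|+|\nabla v|$.

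Next take $\omega(s)=\min(e^{\beta s},t^{\beta-1}e^s)$ in \eqref{master}, with $h=1$ on $K$. Since $P(\beta)=0$ and $P(1)>0$,
$$t^{p(\beta-1)}\int_{K\cap\{u_j>t\}}|\nabla u_j|^p\le C\int_{\operatorname{supp}h}u_j^{\beta p}\bigl(|\nabla v_j|^{p-\frac12}+1\bigr).$$
Young's inequality gives
$$u_j^{\beta p}|\nabla v_j|^{p-\frac12}\le u_j^{\kappa p}|\nabla v_j|^p+u_j^{\kappa p+2p^2(\beta-\kappa)} .$$
Choose $\kappa<\beta$ so close to $\beta$ that the last exponent is at most $\vartheta\kappa p$. The integral on the right is then bounded independently of $j$ and $t$, and \eqref{end} follows from Fatou's lemma.
\end{proof}

If $p\le2$, then $p-1<\beta$. If $p>2$, then $P(p-1)>0$ exactly when $\lambda<p^\#$. Thus $\lambda<p^\#$ implies $u^{p-1}\in\Wl$, which completes the proof of Theorem \ref{main}.

For $p<n$ and $\sigma=\lambda(\frac{n-p}p)^p|x|^{-p}$, the function $|x|^{-(n-p)/(p\beta)}$ solves \eqref{schro}. For this solution the two sides of \eqref{end} are comparable on the unit ball.

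\section{The proof of Theorem \ref{counter}}\label{example}

The potential will be supported on a sequence of nested closed walls, each running along $\partial\Omega$ and around a diameter. Harnack's inequality bounds a solution just outside each wall, and an estimate of Agmon type shows that it is then very small inside.

\subsection{Construction of the potential}
Write $x=(x_1,x')$, $\ell=\{x'=0\}$ and $\rho(x)=\min(|x'|,1-|x|)$. For $k\ge100$ let
$$\eps_k(s)=\tau_k\exp\bigl(-k^3\min(s,1-1/k)\bigr),$$
where $0<\tau_k\le k^{-4}$ and $\tau_{k+1}\le\eps_k(1)/10$. Suppressing $k$, define in $\Omega$
$$\eps=\eps_k(|x|),\qquad t=\frac\rho\eps,\qquad y=\frac1{k^3\eps}+\int_0^{|x|}\frac{ds}{\eps_k(s)}+\frac{|x'|}\eps .$$
We have $|\nabla\eps|\le1/k$, $y\ge k$ and $1/\eps\le y^4$. At points with $t\le4$ and $|x|<1-1/k$, we have $\rho=|x'|\le4\eps$ and $y\le3/(k^3\eps)$. For $|x|\ge1-1/k$, the function $\eps$ is constant. It follows that
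\begin{equation}\label{lip}
|\nabla t|\le2/\eps,\qquad|\nabla y|\le4/\eps\qquad\text{on }\{t\le4\}.
\end{equation}

Fix $C_p$ such that $pa^{p-1}b\le\frac12a^p+C_pb^p$ for $a,b\ge0$. Put
$$V=C_p(3ky/\eps)^p\quad\text{on }W_k=\{2<t<3\},$$
and $V=0$ outside $\bigcup_kW_k$. By the choice of the $\tau_k$, no other wall meets the $k$th layer $\{\frac12<t<4\}$.

The function $V$ is bounded on each $W_k$. On $W_k\cap\{|x|<1-1/k\}$ we have
$$V\le Ck^{-2p}|x'|^{-2p},\qquad\eps_k(|x_1|)<|x'|<3\eps_k(|x_1|).$$
Since $n-1\ge2p$, the integral of $V$ over this set is at most $Ck^{-2p}$. Thus $V\in L^1_{\loc}(\Omega)$. If $n-1>(2p-1)p'$, then $|x'|V\in L^{p'}_{\loc}$. In that case Hardy's inequality $\|\varphi/|x'|\|_p\le C\|\nabla\varphi\|_p$ gives $V\in W^{-1,p'}_{\loc}$.

\subsection{A Harnack chain}
Let $u\ge0$ be a weak solution of \eqref{schro} with $\sigma=-V$. By monotone convergence, $Vu^{p-1}\in L^1_{\loc}$ and $\Delta_pu=Vu^{p-1}$. So $u$ is a subsolution of the $p$-Laplace equation, and hence is locally bounded. Put $u^*=\sup_{B(0,1/2)}u$. We claim that
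\begin{equation}\label{chain}
u\le u^*e^{Cy}\quad\text{on }\{1\le t\le2\},
\end{equation}
with $C=C(n,p)$.

First let $t(x)=1$. The surface $\{t=1\}$ consists of the tube $\{|x'|=\eps,\ |x|\le1-\eps_k(1)\}$ and the part of the sphere $|x|=1-\eps_k(1)$ outside it. If $x$ is on the sphere, follow a meridian to the nearer end of the tube. Then follow a meridian of the tube until $|x|\le1/4$. The integral of $1/\eps$ along this curve is at most $2y(x)$. By \eqref{lip}, $V=0$ on the balls of radius $\eps/10$ centered on the curve. Hence $Cy(x)$ applications of Harnack's inequality give \eqref{chain} at $x$.

Now let $1<t(x)\le2$, and move from $x$ straight towards a nearest point of $\ell\cup\partial\Omega$. Along this segment $t$ decreases at a rate of at least $1/(2\eps)$. We reach $\{t=1\}$ within distance $2\eps(x)$, and $y$ changes by a bounded amount. For an absolute constant $c>0$, $V$ vanishes on the ball of radius $cs$ about the point at distance $s$ from $x$. On $B(x,\eps/(ky))$ we have $V\le C(ky/\eps)^p$. So $C\log(ky)\le Cy$ further applications of Harnack's inequality prove \eqref{chain}.

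\subsection{Conclusion}
Define a Lipschitz function with compact support in $\Omega\setminus\ell$ by
$$\omega=\begin{cases}0,&t\le1,\\(t-1)e^{-ky},&1\le t\le2,\\e^{-ky(3-t)},&2\le t\le3,\\1,&t\ge3.\end{cases}$$
Testing the equation with $u\omega^p$ gives
$$\frac12\int|\nabla u|^p\omega^p+\int Vu^p\omega^p\le C_p\int u^p|\nabla\omega|^p .$$
By \eqref{lip}, $C_p|\nabla\omega|^p\le V\omega^p$ on $W_k$. On $\{1<t<2\}$, \eqref{lip} and \eqref{chain} give
$$u|\nabla\omega|\le Cu^*k\eps^{-1}e^{(C-k)y}\le Cu^*y^5e^{(C-k)y}.$$
This tends to zero uniformly as $k\to\infty$, because $y\ge k$. Therefore $\int_{\{\rho\ge3\tau_k\}}|\nabla u|^p\to0$. These sets increase to $\Omega\setminus\ell$, so $u$ is constant. Then $Vu^{p-1}=0$, and $u=0$.\qed

\end{document}
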